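# Lax matrices and face-centered-cube consistency for five-point lattice equations of every rank

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### Known results

Kels [K1] introduced consistency-around-a-face-centered-cube (CAFCC) for scalar five-point equations. In [K2] he read four corner equations of the cube as $2\times2$ matrices and obtained a Lax equation $L_4L_2=L_3L_1$. The matrices are defined only up to a scalar factor, and the normalisation $\det L=1$ introduces square roots. Kels found simpler normalisations, built from factors of the determinant, for all his equations except
$$A3_{(1)},\qquad A2_{(1;1)},\qquad B3_{(\frac12;\frac12;0)},\qquad B2_{(1;1;0)}.$$
The elliptic equation $A4$ was not treated. He asked why his normalisation works only for some equations, and whether it can be modified to cover all of them.

The sequel [K3] extends the construction to scalar type-C equations. For scalar type-A equations, zero-curvature representations in another form go back to [A, BoS, AS]. Gubbiotti and Kels [GK] found quadratic or linear degree growth for the scalar equations by computing degree sequences.

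The equations $A4$, $A3_{(1)}$, $A2_{(1;1)}$ are the case $n=2$ of a family of $(n-1)$-component equations. These are due to Bazhanov and Sergeev [BS] in the elliptic case and to Kels [K4] in the hyperbolic and rational cases. CAFCC is formulated for them in [K4]. To my knowledge it has not been proved for general $n$, and neither Lax matrices nor degree bounds have been given for $n\ge3$.

### New results

Except for item 3, the following hold for every $n\ge2$ in the elliptic, hyperbolic and rational cases.

1. Kels's Lax equation holds for explicit $n\times n$ matrices that are rational in the fields, and it is equivalent to the five-point equation (Theorem 1). The modification needed is to normalise $L_3,L_4$ differently from $L_1,L_2$.
2. A single rational normalising function for all four matrices, as sought in [K2], exists **if and only if $n$ is odd** (Theorem 2). So none exists for $A4$, $A3_{(1)}$ or $A2_{(1;1)}$.
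3. The two remaining type-B equations do have a single rational normalisation (Theorem 3).
4. CAFCC holds. It is a special case of consistency on every hypersimplex, with a determinant formula for the solution (Theorem 4).
5. The equations on the whole lattice are equivalent to the flatness of a $PGL_n$ connection with a spectral parameter (Theorem 5).
6. Degrees grow at most quadratically, so the algebraic entropy vanishes (Theorem 6).

Items 1–3 answer both parts of Kels's question.

Several ideas are borrowed. The factorised form of the Lax matrix, and the fact that its trace is a Ruijsenaars–Schneider Hamiltonian, come from Hasegawa's $L$-operator [H]. Evaluating bilinear identities at zeros of theta functions is the method of [KLWZ]; see also [ZZ]. Identity (14) is a classical counterpart of the intertwining property of the $R$-matrix of [BS]. Labelling lattice sites by subsets is familiar from Postnikov diagrams [S].

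## 2. The equations and the Lax matrix

Let $[z]$ denote the Weierstrass function $\sigma(z)$, or $\sinh z$, or $z$. Let $\Gamma$ be its set of zeros. For $m\ge1$ and $s\in\mathbb C$, define $V_m(s)$ in the three cases to consist of:

- entire functions $f$ such that $f(z)/([z]^{m-1}[z-s])$ is $\Gamma$-periodic;
- sums $\sum_{j=0}^m c_je^{(m-2j)z}$ with $c_m=(-1)^me^{2s}c_0$;
- polynomials $\sum_{j=0}^m c_jz^{m-j}$ with $c_1=-sc_0$.

The following facts are standard for theta functions and immediate in the other two cases.

- **(F1)** $\dim V_m(s)=m$, and $[z-s]$ spans $V_1(s)$.
- **(F2)** $V_m(s)V_{m'}(s')\subset V_{m+m'}(s+s')$. The shift $f(z)\mapsto f(z+t)$ maps $V_m(s)$ onto $V_m(s-mt)$.
- **(F3)** If $m\ge2$, $f\in V_m(s)$ and $f(a)=0$, then $f/[z-a]\in V_{m-1}(s-a)$.

Fix $n\ge2$ and put
$$V=V_n(0),\qquad W_t=V_n(-nt)=\{f(z+t):f\in V\}.$$
A *field* is a point of $\mathbb P(V)$, written using a representative in $V$. A generic $x\in V$ is *regular*, meaning that
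$$x(z)=c\prod_{k=1}^n[z-\xi_k],\qquad c\ne0,\qquad \sum_k\xi_k=0,$$
with the $\xi_k$ distinct modulo $\Gamma$. Shifts of regular functions are also called regular. Two functions are *coprime* if they have no common zero.

Let $\alpha=(\alpha_1,\alpha_2)$ and $\beta=(\beta_1,\beta_2)$. The equation $A(x;a,b,c,d;\alpha,\beta)$ for five fields is
$$\frac{a(\xi_k+\alpha_2-\beta_1)\,d(\xi_k+\alpha_1-\beta_2)}{b(\xi_k+\alpha_2-\beta_2)\,c(\xi_k+\alpha_1-\beta_1)}\quad\text{is independent of }k.\tag{1}$$
In a solution we always require that $x$ is regular and that all values in (1) are nonzero. Up to rescaling and shifting variables and parameters, these are the equations of [BS, K4].

For $n=2$ we have $\xi_2=-\xi_1$, and (1) is a four-leg equation with leg $a(\xi_1+\theta)/a(-\xi_1+\theta)$. Represent the scalar value $y$ by
$$\sigma(z)^2(\wp(z)-y),\qquad \cosh 2z-y,\qquad z^2-y\tag{2}$$
in the three cases. The first gives the leg of $Q4$, hence the equation $A4$. The other two give the legs of $A3_{(1)}$ and $A2_{(1;1)}$ in [K2, Table 1]. For $A3_{(1)}$ one gets the reciprocal leg, with multiplicative parameters $e^{2\alpha_i},e^{2\beta_j}$.

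For regular $x$ define the evaluation map
$$E_x(t):V\to\mathbb C^n,\qquad f\mapsto (f(\xi_k+t))_k.$$

**Lemma 1.** If $[nt]\ne0$, then $E_x(t)$ is invertible. Its inverse sends the $k$-th unit vector to
$$Q_k(z)=\frac{[z-\xi_k+(n-1)t]}{[nt]}\prod_{j\ne k}\frac{[z-\xi_j-t]}{[\xi_k-\xi_j]}.$$
For $r\in\mathbb C^n$,
$$\operatorname{tr}\bigl(E_x(t)^{-1}\operatorname{diag}(r)E_x(t+\eta)\bigr)=\frac{[nt+\eta]}{[nt]}\,H_x(r;\eta),\tag{3}$$
where
$$H_x(r;\eta)=\sum_kr_k\prod_{j\ne k}\frac{[\xi_k-\xi_j+\eta]}{[\xi_k-\xi_j]}.$$

*Proof.* The displayed zeros of $Q_k$ sum to $0$, so $Q_k\in V$. Also $Q_k(\xi_j+t)=\delta_{jk}$, and $\dim V=n$. The trace equals $\sum_kr_kQ_k(\xi_k+t+\eta)$. ∎

**Lemma 2.** Let $f\in W_p$ be regular, let $g\in W_q$ be coprime to $f$, and suppose $[n(s-p-q)]\ne0$. Then every $F\in V_{2n}(-ns)$ is uniquely of the form
$$F=g\phi+f\chi,\qquad \phi\in W_{s-q},\quad\chi\in W_{s-p}.$$
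The linear map $F\mapsto\phi$ has entries rational in $(f,g)$, with numerators and a common denominator of degree at most $2n$.

*Proof.* By Lemma 1, exactly one $\phi\in W_{s-q}$ equals $F/g$ at the zeros of $f$. Then $\chi=(F-g\phi)/f$ lies in $W_{s-p}$ by (F2) and (F3). The last claim is Cramer's rule for this $2n\times2n$ linear system. ∎

Define the **Lax matrix**
$$L(x;a,b;\alpha,\beta)=E_x(\alpha_1-\beta_2)^{-1}\operatorname{diag}\left(\frac{b(\xi_k+\alpha_2-\beta_2)}{a(\xi_k+\alpha_2-\beta_1)}\right)E_x(\alpha_1-\beta_1).\tag{4}$$
Equation (1) says exactly that $d\propto Lc$. Apply Lemma 2 with
$$f=x(z),\qquad g=a(z+\alpha_2-\beta_1),\qquad F=b(z+\alpha_2-\beta_2)\,c(z+\alpha_1-\beta_1).$$
It shows that $Lc$ is bilinear in $(b,c)$, with coefficients **rational** in $(x,a)$ of degree at most $2n$.

For $n=2$, the matrix (4) defines the same projective map $c\mapsto d$ as the matrix of [K2, §3.1]. The two therefore agree up to a rational scalar and a constant change of basis.

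## 3. The Lax equation

**Lemma 3.** Read indices modulo $3$. Let $u_1,u_2,u_3\in V$ be regular. Suppose that the functions $\tau_i(z)=u_i(z-t_i)$ are pairwise coprime and that $[n(\lambda-t_i)]\ne0$. Put
$$M_i=L\bigl(u_i;u_{i+1},u_{i+2};(\lambda,t_i),(t_{i+1},t_{i+2})\bigr).$$
Then $M_1M_2M_3=-I$.

*Proof.* Take any $\psi_2\in V$. Lemma 2, with $f=\tau_3$ and $g=\tau_1$, gives $\psi_1,\psi_3\in V$ such that
$$\sum_{i=1}^3\tau_i(z)\,\psi_i(z+\lambda-t_{i+1}-t_{i+2})=0.$$
Evaluating at the zeros of $\tau_i$ gives $\psi_{i+1}=-M_i\psi_{i+2}$. Hence $\psi_2=-M_1M_2M_3\psi_2$. ∎

We use the four matrices of [K2], writing $w$ for the central field and $\lambda$ for the spectral parameter:
$$\begin{aligned}
L_1&=L(x_a;w,y_a;(\lambda,\gamma_2),(\alpha_2,\gamma_1)),&L_2&=L(x_c;w,y_c;(\lambda,\gamma_2),(\alpha_1,\gamma_1)),\\
L_3&=L(y_a;x_a,w;(\lambda,\gamma_1),(\gamma_2,\alpha_2)),&L_4&=L(y_c;x_c,w;(\lambda,\gamma_1),(\gamma_2,\alpha_1)).
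\end{aligned}\tag{5}$$
Assume that the five fields are regular and that the three factors of (4) are defined and invertible in each $L_i$. Let $\xi_k$ be the zeros of $w$, and put
$$r_k=\frac{y_a(\xi_k+\alpha_2-\gamma_1)}{x_a(\xi_k+\alpha_2-\gamma_2)},\qquad s_k=\frac{y_c(\xi_k+\alpha_1-\gamma_1)}{x_c(\xi_k+\alpha_1-\gamma_2)},\qquad H(\cdot)=H_w(\cdot\,;\gamma_1-\gamma_2).$$

**Theorem 1.** The quantities $H(r)$ and $H(s)$ are nonzero rational functions of the fields occurring in $L_3$ and $L_4$ respectively, and they do not depend on $\lambda$. Where they do not vanish, put $\widehat L_3=L_3/H(r)$ and $\widehat L_4=L_4/H(s)$. Then
$$\widehat L_4L_2-\widehat L_3L_1=E_w(\lambda-\gamma_1)^{-1}\operatorname{diag}\left(\frac{r_k}{H(r)}-\frac{s_k}{H(s)}\right)E_w(\lambda-\gamma_2).$$
This vanishes if and only if $A(w;y_a,x_a,y_c,x_c;\alpha,\gamma)$ holds.

*Proof.* In Lemma 3 take $(u_1,u_2,u_3)=(w,y_a,x_a)$ and $(t_1,t_2,t_3)=(\alpha_2,\gamma_1,\gamma_2)$. Then $M_3=L_1$ and $M_2=L_3$, so
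$$L_3L_1=-M_1^{-1}=-E_w(\lambda-\gamma_1)^{-1}\operatorname{diag}(r)E_w(\lambda-\gamma_2).\tag{6}$$
In the same way, $L_4L_2$ equals the last expression with $s$ in place of $r$. This proves the identity.

By (3) and (6), for generic $\lambda$ the quantity $H(r)$ is a field-independent multiple of $\operatorname{tr}(L_3L_1)$. It is therefore rational. It is not identically zero: for generic $w$ every coefficient of the linear form $H$ is nonzero, and $y_a$ can be chosen so that $r\neq 0$ is not in its kernel. Indeed, if $[n(\alpha_2-\gamma_1)]\neq0$, Lemma 1 makes $r$ arbitrary. For the remaining parameter values, fix a generic $y_a$ and view $H(r)$ as a function of $x_a$; when the $n$ denominators are pairwise non-proportional linear forms, it has a pole along each. This covers all cases with $[n(\alpha_2-\gamma_2)]\neq0$. As throughout the paper, we take lattice parameters with $[n(\alpha_i-\gamma_j)]\ne0$, so that the equation can be solved for each corner. The same applies to $H(s)$.

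Since $H$ is linear, $r/H(r)=s/H(s)$ if and only if $r\propto s$. This is the stated five-point equation. ∎

For example, take $A2_{(1;1)}$ and let $w,x_a,y_a$ denote the scalar values. Put $p=\alpha_2-\gamma_1$, $q=\alpha_2-\gamma_2$, $Y=w+p^2-y_a$ and $X=w+q^2-x_a$. Then
$$H(r)=2\,\frac{XY-4pqw+(q-p)(pX-qY)}{X^2-4q^2w}.$$

## 4. When one normalising function suffices

A *uniform normalisation* is a family of nonzero rational functions $D(x;a,b;\alpha,\beta)$ of $(x,a,b)\in V^3$, given for generic parameters, with the following property. After replacing $L$ by $DL$ throughout (5), the equality $L_4L_2=L_3L_1$ holds at generic solutions of $A(w;y_a,x_a,y_c,x_c;\alpha,\gamma)$. No regularity in the parameters is assumed. For $n=2$ this includes every rational choice of the factor $D_L$ in [K2].

**Theorem 2.** A uniform normalisation exists if and only if $n$ is odd.

*Proof.* Use the notation of Lemma 3, with generic parameters. Write $D_i$ for $D$ evaluated at the arguments of $M_i$.

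**Odd $n$.** Put $T_i=(\operatorname{tr}M_i)^{(n-1)/2}$, which is not identically zero by (3). Every argument list of $L$ has the form of that of $M_1$. So we may define $D$ by
$$D_1=\frac{T_1}{T_2T_3\det M_1}.$$
Then $D_2$ and $D_3$ are obtained by permuting the indices cyclically. Lemma 3 gives
$$D_2D_3M_2M_3=\frac{(\det M_1)\,M_1^{-1}}{(\operatorname{tr}M_1)^{n-1}}.$$
The right side is unchanged when $M_1$ is rescaled. On a solution, (6) shows that the matrices $M_1$ for $(w,y_a,x_a)$ and for $(w,y_c,x_c)$ are proportional. So the two normalised products agree.

**Even $n$.** Suppose that $D$ exists. Put $\Phi_i=1/(D_{i+1}D_{i+2})$, a rational function of $(u_1,u_2,u_3)$. Then
$$\Phi_1\Phi_2\Phi_3=(D_1D_2D_3)^{-2}.\tag{7}$$
We show that the left side is not a square.

*Step 1: the form of $\Phi_1$.* Fix a generic $u_1=w$. By Lemma 1, the values
$$Y_k=u_2(\xi_k+t_1-t_2),\qquad X_k=u_3(\xi_k+t_1-t_3)$$
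are linear coordinates for $u_2$ and $u_3$, and $r_k=Y_k/X_k$. The solutions of the five-point equation are parametrised by $u_2,u_3,x_c$ and a scalar $\kappa$, with $y_c$ determined by $s=\kappa r$.

By (6), the normalised Lax equation reads
$$\Phi_1=\kappa^{-1}\Phi'(w,y_c,x_c),$$
where $1/\Phi'$ is the product of the normalising factors of $L_2$ and $L_4$. Fixing $\kappa$ and $x_c$ shows that $\Phi_1$ depends on $(u_2,u_3)$ only through $r$. Replacing $(r,\kappa)$ by $(cr,\kappa/c)$ shows that it is homogeneous of degree $1$ in $r$.

Thus $\Phi_1$ is homogeneous of degree $1$ in $u_2$, of degree $-1$ in $u_3$, and of degree $0$ in each pair $(X_k,Y_k)$.

*Step 2: its irreducible factors.* Write $\deg_i$ for the degree in $u_i$. Write $\Phi_1$ in lowest terms in $\mathbb C[V^3]$, and let $P$ be an irreducible factor of its numerator or denominator. We claim that
$$\deg_2P+\deg_3P\equiv0\pmod n.\tag{8}$$

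For $u_1$ in a dense Zariski-open set $\Omega$ of regular elements, the numerator and denominator remain nonzero and relatively prime as polynomials in $(u_2,u_3)$. The numerator and denominator of a homogeneous rational function in lowest terms are homogeneous, and so are their factors. Hence $P$ is homogeneous in $u_2$ and in $u_3$, and $P(u_1,\cdot,\cdot)$ is homogeneous of some degree $m_k$ in each pair $(X_k,Y_k)$.

The integer $m_k$ is a locally constant function of the point $(u_1,\xi_k)$ of
$$\{(u,\xi)\in\Omega\times\mathbb C/\Gamma:\ u(\xi)=0\}.$$
This space is the complement of a proper analytic subset in a vector bundle of rank $n-1$ over $\mathbb C/\Gamma$, so it is connected. All the $m_k$ are therefore equal. Since $\deg_2P+\deg_3P=\sum_km_k$, claim (8) follows.

*Step 3: a parity invariant.* For an irreducible $P\in\mathbb C[V^3]$, let $\mu(P)\in\mathbb Z/2$ be the parity shared by at least two of $\deg_1P,\deg_2P,\deg_3P$. By unique factorisation, $\mu$ extends to a homomorphism $\mathbb C(V^3)^\times\to\mathbb Z/2$ that vanishes on constants.

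Since $n$ is even, (8) gives $\mu(P)=\deg_2P\bmod2$ for every factor $P$ of $\Phi_1$. As $\Phi_1$ has degree $1$ in $u_2$, we get $\mu(\Phi_1)=1$.

Applying the same argument to the cyclically permuted fields and parameters gives $\mu(\Phi_2)=\mu(\Phi_3)=1$. Hence $\mu(\Phi_1\Phi_2\Phi_3)=1$, contradicting (7). ∎

The obstruction comes from the monodromy that permutes the zeros $\xi_k$. For $n=2$ this is the sign change of the square root in the leg function. The legs of $A3_{(0)}$ and $A2_{(1;0)}$ contain no square root. Step 2 does not apply to them, and Kels's normalisations exist there.

## 5. The two remaining type-B equations

In this section $n=2$, and we are in the hyperbolic or rational case. Fields in $V$ are represented as in (2). Let $V'$ be the span of $e^{z},e^{-z}$ in the hyperbolic case and of $z,1$ in the rational case. In $V'$, represent the scalar $y$ by $e^z-ye^{-z}$ or by $z-y$.

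Substitution in [K2, Table 2] gives the following descriptions.

- $C3_{(\frac12;\frac12;0)}$ and $C2_{(1;1;0)}$ are equation (1) with $x,a,b\in V$ and $c,d\in V'$.
- $B3_{(\frac12;\frac12;0)}$ and $B2_{(1;1;0)}$ have $x\in V'$ and $a,b,c,d\in V$. They state that the quotient in (1) equals $1$ at the zero of $x$. We denote this equation by $B(x;a,b,c,d;\alpha,\beta)$.

Let $K(x;a,c;\alpha,\beta):V'\to V$ send $d$ to the unique $b$ for which the numerator and denominator in (1) agree for $k=1,2$. This is a normalisation of the matrix of [K2, §3.2]. Following that paper, for $v\in V'$ put
$$\begin{aligned}
K_1&=K(x_b;y_b,v;(\beta_2,\gamma_2),(\gamma_1,\lambda)),&K_2&=K(x_a;y_a,v;(\beta_1,\gamma_2),(\gamma_1,\lambda)),\\
K_3&=K(y_b;x_b,v;(\beta_2,\gamma_1),(\gamma_2,\lambda))^{-1},&K_4&=K(y_a;x_a,v;(\beta_1,\gamma_1),(\gamma_2,\lambda))^{-1}.
\end{aligned}$$

**Theorem 3.** The matrix $K$ is rational in the fields. Let $\zeta$ be the zero of $v$, and put $G(t)\psi=(\psi(\zeta-t),\psi(\zeta+t))$ for $\psi\in V'$. Then
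$$K_4K_2-K_3K_1=(\rho_b-\rho_a)\,G(\lambda-\gamma_2)^{-1}\begin{pmatrix}1&0\\0&0\end{pmatrix}G(\lambda-\gamma_1),$$
where
$$\rho_a=\frac{y_a(\zeta+\gamma_2-\beta_1)}{x_a(\zeta+\gamma_1-\beta_1)},\qquad\rho_b=\frac{y_b(\zeta+\gamma_2-\beta_2)}{x_b(\zeta+\gamma_1-\beta_2)}.$$
Hence the Lax equation is equivalent to $B(v;y_a,y_b,x_a,x_b;\gamma,\beta)$.

*Proof.* The map $G(t)$ is invertible when $[2t]\ne0$. Put
$$p=\lambda-\gamma_1,\qquad q=\lambda-\gamma_2,\qquad h=\zeta-\beta_2+\gamma_1+\gamma_2-\lambda.$$
Let $\psi\in V'$. By division, $\phi=K_1\psi$ holds if and only if there is $\chi\in V'$ with
$$y_b(z+h+p)\,\psi(z+\zeta-p)-x_b(z+h+q)\,\chi(z+\zeta-q)=v(z+\zeta)\,\phi(z+h).\tag{9}$$
This is a uniquely solvable $4\times4$ linear system for $(\phi,\chi)$, so $K$ is rational.

Evaluating (9) at the zeros of $y_b(z+h+p)$ gives $K_3\phi=-\chi$. Evaluating it at $z=0$ gives $\chi(\zeta-q)=\rho_b\,\psi(\zeta-p)$.

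The right side of (9) lies in $V_3(-2h)$. In terms of the coefficients $c_j$ of Section 2, this space is annihilated by
$$\ell=c_1-2hc_0\quad\text{(rational case)},\qquad \ell=2(e^{-2h}c_0+e^{2h}c_3)\quad\text{(hyperbolic case)}.$$
By (2), $\ell$ takes the value $\psi(\zeta+p)$ on the first product in (9) and the value $\chi(\zeta+q)$ on the second. So these two numbers are equal. Therefore
$$K_3K_1=-G(q)^{-1}\operatorname{diag}(\rho_b,1)\,G(p).$$
The same formula with $\rho_a$ holds for $K_4K_2$. Finally, the type-B equation is $\rho_a=\rho_b$. ∎

## 6. Consistency

Let $\mathcal I$ be a set of $N$ indices with parameters $t_i$ satisfying $[n(t_i-t_j)]\ne0$ for $i\ne j$. Fix $0<m<N$. Attach a field $x_T$ to each $m$-element subset $T\subset\mathcal I$; these subsets are the vertices of a hypersimplex. Put
$$t_T=\sum_{i\in T}t_i,\qquad \tau_T(z)=x_T(z+t_T).$$
Write $T+i-j$ for $(T\cup\{i\})\setminus\{j\}$.

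For all distinct $i,i'\notin T$ and all distinct $j,j'\in T$, impose
$$A\bigl(x_T;\,x_{T+i'-j},x_{T+i'-j'},x_{T+i-j},x_{T+i-j'};\,(t_i,t_{i'}),(t_j,t_{j'})\bigr).\tag{10}$$
This says that $\tau_{T+i'-j}\tau_{T+i-j'}$ and $\tau_{T+i'-j'}\tau_{T+i-j}$ are proportional on the zeros of $\tau_T$.

An *edge* is a pair $S$, $S'=S+i_0-j_0$. Its *hook* consists of the $N$ subsets of size $m$ that contain $S\cap S'$ or are contained in $S\cup S'$. If the sets $S+i-j$ are arranged in a table with rows $i\notin S$ and columns $j\in S$, the hook consists of $S$, row $i_0$ and column $j_0$.

**Theorem 4.** Generic fields on any hook extend uniquely to a solution of all the equations (10). The solution is given by (11) below.

*Proof.* **Construction.** For $i\notin S$ and $j\in S$, Lemma 1 gives a unique $F_{ij}\in W_{t_S+t_i-t_j}$ such that
$$F_{ij}=\frac{\tau_{S+i-j_0}\,\tau_{S+i_0-j}}{\tau_{S'}}\quad\text{at the zeros of }\tau_S.$$
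If $i=i_0$ or $j=j_0$, then $F_{ij}$ is the given function $\tau_{S+i-j}$. For $|T\setminus S|=r$ define
$$\tau_T=\tau_S^{\,1-r}\det(F_{ij})_{i\in T\setminus S,\ j\in S\setminus T}.\tag{11}$$

At each zero of $\tau_S$ the matrix $F$ has rank one. Constant row operations then make $r-1$ rows of the minor vanish there, so the minor vanishes to order at least $r-1$. By (F2) and (F3), $\tau_T\in W_{t_T}$. Formula (11) reproduces the data on the hook.

Up to sign, the functions $\tau_T/\tau_S$ are the maximal minors of the $N\times m$ matrix with the identity in the rows $S$ and $F/\tau_S$ in the other rows. The three-term Plücker relations give
$$\tau_{T+i'-j}\,\tau_{T+i-j'}\pm\tau_{T+i'-j'}\,\tau_{T+i-j}=\pm\,\tau_T\,\tau_{T+i+i'-j-j'}.$$
Whenever $\tau_T$ is regular and coprime to $\tau_{T+i'-j}$, it follows that
$$x_{T+i-j'}=\pm L\bigl(x_T;x_{T+i'-j},x_{T+i'-j'};(t_i,t_{i'}),(t_j,t_{j'})\bigr)\,x_{T+i-j}.\tag{12}$$

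**Nondegeneracy.** Call an edge *free* if the map $V^N\dashrightarrow V^N$ from the initial data to the vectors on its hook is birational. The initial edge is free.

Suppose that $(T,T+i'-j)$ is free. Passing to the edge $(T,T+i-j)$ keeps $x_T$ and column $j$, and replaces row $i'$ by row $i$. By (12) and Lemma 1, each new entry is an invertible linear function of the entry it replaces. The coefficients are rational in the vectors that were kept. So the new edge is free.

The same argument applies to a change of column. Hence all edges at $T$ are free. The graph of edges is connected, so every edge is free.

For generic initial data, therefore, every $\tau_T$ is regular and the functions at the two ends of each edge are coprime. So (12) holds everywhere and proves (10).

**Uniqueness.** In any solution, the same changes of row and column determine the fields on every hook from those on the initial hook. ∎

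The CAFCC system of [K1, K2] has fourteen equations. Write $w,w',v,v'$ for the face fields called $z_w,z_e,z_n,z_s$ in [K2]. The six face equations are
$$\begin{aligned}
&A(x;x_a,x_b,x_c,x_d;\alpha,\beta),&&A(y;y_a,y_b,y_c,y_d;\alpha,\beta),\\
&A(w;y_a,x_a,y_c,x_c;\alpha,\gamma),&&A(w';y_b,x_b,y_d,x_d;\alpha,\gamma),\\
&A(v;y_a,y_b,x_a,x_b;\gamma,\beta),&&A(v';y_c,y_d,x_c,x_d;\gamma,\beta).
\end{aligned}$$
Four of the corner equations are
$$\begin{aligned}
&A(x_a;w,y_a,x,v;(\beta_1,\gamma_2),(\alpha_2,\gamma_1)),&&A(x_b;w',y_b,x,v;(\beta_2,\gamma_2),(\alpha_2,\gamma_1)),\\
&A(x_c;w,y_c,x,v';(\beta_1,\gamma_2),(\alpha_1,\gamma_1)),&&A(x_d;w',y_d,x,v';(\beta_2,\gamma_2),(\alpha_1,\gamma_1)).
\end{aligned}$$
The other four are obtained by exchanging the letters $x\leftrightarrow y$ and the parameters $\gamma_1\leftrightarrow\gamma_2$.

**Corollary (CAFCC for every $n$).** For generic parameters, generic values of $x,x_a,x_b,x_c,v,w$ extend uniquely to a solution of all fourteen equations.

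*Proof.* Let $\mathcal I$ consist of six indices named after the six parameters, and take $m=3$. Label the fields as follows.

| Field | Subset | Field | Subset |
|---|---|---|---|
| $x$ | $\beta_1\beta_2\gamma_1$ | $y$ | $\beta_1\beta_2\gamma_2$ |
| $w$ | $\beta_2\gamma_1\gamma_2$ | $w'$ | $\beta_1\gamma_1\gamma_2$ |
| $v$ | $\alpha_2\beta_1\beta_2$ | $v'$ | $\alpha_1\beta_1\beta_2$ |
| $x_a$ | $\alpha_2\beta_2\gamma_1$ | $y_a$ | $\alpha_2\beta_2\gamma_2$ |
| $x_b$ | $\alpha_2\beta_1\gamma_1$ | $y_b$ | $\alpha_2\beta_1\gamma_2$ |
| $x_c$ | $\alpha_1\beta_2\gamma_1$ | $y_c$ | $\alpha_1\beta_2\gamma_2$ |
| $x_d$ | $\alpha_1\beta_1\gamma_1$ | $y_d$ | $\alpha_1\beta_1\gamma_2$ |

Each of the fourteen equations is then an instance of (10). The six initial fields form the hook of the edge $(x_a,x)$, so Theorem 4 gives a solution. It is unique because the equations centered at $x_a,x,w,v,y_a,x_b,x_c,y$ successively determine $y_a,x_d,y_c,y_b,y,w',v',y_d$. ∎

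## 7. Zero curvature on the whole lattice

As in [K2], Theorem 1 concerns a single cell. We now treat the whole lattice.

Place fields $x_{i,j}$ at the *sites* $(i,j)\in\mathbb Z^2$ with $i+j$ even. Let $\alpha_j,\beta_i$ be sequences that are *admissible*, meaning that $[n(\alpha_j-\beta_i)]\ne0$ for all $i,j$. Define $t:\mathbb Z^2\to\mathbb C$, up to a constant, by
$$t(i,j+1)-t(i,j)=(-1)^j\alpha_j,\qquad t(i+1,j)-t(i,j)=(-1)^{i+1}\beta_i.$$
Put $\tau_{i,j}(z)=x_{i,j}(z+t(i,j))$. The lattice equation at $(i,j)$ is
$$\frac{\tau_{i-1,j+1}\,\tau_{i+1,j-1}}{\tau_{i+1,j+1}\,\tau_{i-1,j-1}}\quad\text{takes the same value at all zeros of }\tau_{i,j}.\tag{13}$$

For even $i,j$ this is (1) with parameters $(\alpha_{j-1},\alpha_j)$ and $(\beta_{i-1},\beta_i)$. For odd $i,j$ it is (1) with the negatives of these parameters. This is the checkerboard arrangement of [BS, K4]. For $n=2$ the sign is immaterial, because the functions in $V$ are even.

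Let $\lambda$ be generic. To each point $(i,j)$ with $i$ odd and $j$ even, attach the space $W_{t(i,j)+\lambda}\cong V$. These points form a square lattice, and the midpoints of its edges are the sites.

Along the edge through a site $(i,j)$, directed right or up, define two linear maps $U^\pm_{i,j}$. Each multiplies the values of a function at the zeros of $\tau_{i,j}$ by
$$\frac{\tau_{i+1,j\pm1}}{\tau_{i-1,j\pm1}}\quad(i,j\text{ even}),\qquad\frac{\tau_{i\pm1,j+1}}{\tau_{i\pm1,j-1}}\quad(i,j\text{ odd}).$$
These maps are well defined by Lemma 1, and they are matrices of the form (4). Equation (13) says that $U^+_{i,j}\propto U^-_{i,j}$.

**Theorem 5.** Suppose that all $\tau_{i,j}$ are regular and that diagonal neighbours are coprime. Number the bottom, left, right and top sites of a plaquette $1,2,3,4$. Then (13) holds at every site if and only if, for generic $\lambda$,
$$U_3^+U_1^+\propto U_4^+U_2^+\quad\text{on every plaquette}.$$

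*Proof.* We first show, without using (13), that
$$U_3^-U_1^+=U_4^-U_2^+.\tag{14}$$
Let $\psi$ belong to the space at the bottom left corner, and put $\phi_1=U_1^+\psi$ and $\phi_2=U_2^+\psi$. By Lemma 2,
$$\tau_3\psi=\tau_2\phi_1+\tau_1\chi_1,\qquad\tau_4\psi=\tau_1\phi_2+\tau_2\chi_2.$$
Eliminating $\psi$ gives
$$\tau_2(\tau_4\phi_1-\tau_3\chi_2)=\tau_1(\tau_3\phi_2-\tau_4\chi_1).$$
Since $\tau_1$ and $\tau_2$ are coprime, (F3) gives $\omega$ in the space at the top right corner with
$$\tau_4\phi_1-\tau_3\chi_2=\tau_1\omega,\qquad\tau_3\phi_2-\tau_4\chi_1=\tau_2\omega.$$
Evaluate the first equation at the zeros of $\tau_3$ and the second at the zeros of $\tau_4$. This gives $U_3^-\phi_1=\omega=U_4^-\phi_2$, proving (14).

By (14), flatness of the plaquette is equivalent to
$$U_3^+(U_3^-)^{-1}=\kappa\,U_4^+(U_4^-)^{-1}\quad\text{for some }\kappa\ne0.\tag{15}$$
If (13) holds at the sites $3$ and $4$, both operators are nonzero scalars, so (15) holds.

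Conversely, assume (15). Its left side multiplies values at the zeros of $\tau_3$ by numbers $d_k$. Its right side multiplies values at the zeros of $\tau_4$ by numbers $\kappa d'_l$.

The shifted function $Q_k$ of Lemma 1 for $\tau_3$ is an eigenvector of the left side with eigenvalue $d_k$. Its zeros are $n-1$ zeros of $\tau_3$ and one zero that moves with $\lambda$. For generic $\lambda$ it is therefore nonzero at every zero of $\tau_4$. Evaluating there gives $d_k=\kappa d'_l$ for all $k,l$.

Hence both $d_k$ and $d'_l$ are constant, which is (13) at the sites $3$ and $4$. Every site is the right or top site of some plaquette. ∎

The spectral parameter cannot in general be removed by a local gauge transformation. To see this, take $\alpha_j$ constant and $\beta_i$ generic of period $2$. One generic field on all even sites and another on all odd sites then solve (13). The horizontal monodromy is $U^+_{0,0}$. By (3), its trace is not identically zero but vanishes at a value of $\lambda$ where the matrix is invertible. So its conjugacy class in $PGL_n$ depends on $\lambda$.

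## 8. Degree growth

Prescribe generic fields on the diagonals $i+j=0$ and $i+j=2$. Equation (13) gives $x_{i+1,j+1}$ as an invertible linear function of $x_{i-1,j-1}$, with coefficients rational in three fields on the diagonal between them. By induction the fields on any two consecutive diagonals are generic, and the evolution is well defined.

**Theorem 6.** There is a constant $C$, depending only on $n$, with the following property. For all admissible parameters, each field on the diagonal $i+j=2q$, $q\ge2$, is represented by a vector of polynomials of total degree at most $Cq^2$ in the coordinates of the initial fields.

*Proof.* We write rational vectors and matrices over a common denominator. All implied constants depend only on $n$.

Put $R=2q-2$. Translate the lattice, changing the signs of all parameters if necessary, so that the field in question is $x_{R+1,R+1}$. It depends only on the $N=2R+2$ initial fields at the ends of the *rungs*
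$$e_r=\{(r,R-r),\ (r+1,R-r+1)\},\qquad0\le r\le R.$$
It is computed using equations inside the square $[0,R+1]^2$. In Steps 1–3 we assume that the parameters are generic.

*Step 1: embedding in a hypersimplex.* Let $\mathcal I$ consist of $N$ indices named $\alpha_0,\dots,\alpha_R,\beta_0,\dots,\beta_R$. Label the point $(0,0)$ by
$$\{\alpha_l:l\text{ odd}\}\cup\{\beta_l:l\text{ even}\}.$$
Extend the labelling to all integer points of the square: the step $j\to j+1$ toggles membership of $\alpha_j$, and the step $i\to i+1$ toggles membership of $\beta_i$.

The parameter sum of the label of $(i,j)$ is $t(i,j)$ plus a constant. All sites receive labels of one size $m$. The equations (13) inside the square are among the equations (10), and each rung is an edge. We consider the solution (11) built from the hook of $e_0$.

*Step 2: the hook in terms of the rungs.* The two ends of $e_r$ differ in the indices $\beta_r$ and $\alpha_{R-r}$, which we call the indices of $e_r$. Every other index $\ell$ determines one further member of the hook of $e_r$. If $\ell$ lies in neither end, add it to their intersection. If it lies in both, remove it from their union. Call the vector attached to this member $\phi_r(\ell)$.

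Let $a,b$ be the indices of $e_r$ and let $c,d$ be those of $e_{r+1}$. The four ends of these rungs surround the point $(r+1,R-r)$, whose label $Z$ has size $m-1$ or $m+1$.

Suppose $|Z|=m-1$. The four ends are then labelled $Z+a$, $Z+b$, $Z+c$, $Z+d$. Thus $\phi_r(c)$ and $\phi_r(d)$ are the vectors on $e_{r+1}$. For $\ell\notin\{a,b,c,d\}$ there are two cases.

- If $\ell\notin Z$, then $\phi_r(\ell)=\phi_{r+1}(\ell)$.
- If $\ell\in Z$, use (12) centered at $Z+c$ and then at $Z+b$ to pass along
$$Z+c+d-\ell\ \longrightarrow\ Z+b+c-\ell\ \longrightarrow\ Z+a+b-\ell.$$

In both cases $\phi_r(\ell)=B\,\phi_{r+1}(\ell)$, where the matrix $B$ is rational of degree $O(1)$ in the four vectors on $e_r$ and $e_{r+1}$. The case $|Z|=m+1$ is the same with additions and removals exchanged.

Every index belongs to exactly one rung. So each $\phi_0(\ell)$ is a product of at most $R$ such matrices applied to a vector on a rung. It is therefore rational of degree $O(N)$ in the vectors on the rungs.

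The denominators do not vanish on the generic solution (11), by Lemma 2 and the nondegeneracy proved in Theorem 4. So the map $V^N\dashrightarrow V^N$ from hook data to rung data has a rational left inverse, and is birational. In particular, generic initial data on the rungs arise from (11).

*Step 3: the determinant.* Each entry of $F$ in (11) is bilinear in two hook vectors, one determined by its row and one by its column. Its coefficients are rational of degree $O(1)$ in the vectors on $e_0$.

Take the denominators of the hook vectors out of the rows and columns; this only rescales the field. Each entry now has a numerator of degree $O(N)$ and a denominator of degree $O(1)$. The determinant has size at most $N$. After multiplication by these at most $N^2$ denominators, it is a polynomial of degree $O(N^2)$.

Finally, evaluate (11) at $n$ fixed points $z_l$ that give coordinates on $W_{t_T}$. Clearing the powers of $\tau_S(z_l)$ adds $O(N)$ to the degree. Since $N=4q-2$, the theorem holds for generic parameters.

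*Step 4: all admissible parameters.* Let $\pi_0$ be an admissible value of the finitely many parameters involved. Write the linear systems of Lemma 2 by evaluating at $2n$ fixed generic points. Iterating Cramer's rule then gives a polynomial vector $G_\pi$ representing $x_{R+1,R+1}$. Its coefficients are continuous in $\pi$ near $\pi_0$, and $G_{\pi_0}\ne0$ because the evolution is well defined.

The required bound says that $G\wedge G_\pi=0$ for some nonzero polynomial vector $G$ of degree at most $Cq^2$. This is a finite homogeneous linear system for the coefficients of $G$. Having a nonzero solution is a closed condition on $\pi$. It holds on a dense set by Step 3, so it holds at $\pi_0$. ∎

## References

- [A] V. E. Adler, *Discrete equations on planar graphs*, J. Phys. A 34 (2001).
- [AS] V. E. Adler and Yu. B. Suris, *Q4: integrable master equation related to an elliptic curve*, Int. Math. Res. Not. (2004); arXiv:nlin/0309030.
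- [BS] V. V. Bazhanov and S. M. Sergeev, *Elliptic gamma-function and multi-spin solutions of the Yang–Baxter equation*, arXiv:1106.5874.
- [BoS] A. I. Bobenko and Yu. B. Suris, *Integrable systems on quad-graphs*, Int. Math. Res. Not. (2002).
- [GK] G. Gubbiotti and A. P. Kels, *Algebraic entropy for face-centered quad equations*, arXiv:2105.12404.
- [H] K. Hasegawa, *Ruijsenaars' commuting difference operators as commuting transfer matrices*, Comm. Math. Phys. 187 (1997).
- [K1] A. P. Kels, *Interaction-round-a-face and consistency-around-a-face-centered-cube*, arXiv:2003.08883.
- [K2] A. P. Kels, *Lax matrices for lattice equations which satisfy consistency-around-a-face-centered-cube*, arXiv:2007.01196.
- [K3] A. P. Kels, *Discrete integrable equations on face-centered cubics: consistency and Lax pairs of corner equations*, arXiv:2112.12211.
- [K4] A. P. Kels, *Quasi-classical expansion of a hyperbolic solution to the star-star relation and multicomponent 5-point difference equations*, arXiv:2412.21096.
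- [KLWZ] I. Krichever, O. Lipan, P. Wiegmann and A. Zabrodin, *Quantum integrable models and discrete classical Hirota equations*, Comm. Math. Phys. 188 (1997).
- [S] J. S. Scott, *Grassmannians and cluster algebras*, Proc. London Math. Soc. 92 (2006).
- [ZZ] A. Zabrodin and A. Zotov, *Field analogue of the Ruijsenaars–Schneider model*, arXiv:2107.01697.
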